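\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
\textbf{\Large On the ground-state degeneracy and residual entropy of flat-band bosons and magnets on line graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the ground states of repulsive bosons in the flat band of a line graph, and of the related spin-$S$ XXZ antiferromagnets at their saturation field. For the line graph of any finite plane bipartite graph, the $N$-particle ground states are shown to be equinumerous with an explicit class of height functions having $N$ hills. This answers a question of Motruk and Mielke. The resulting classical model gives the exact low-temperature pressure of the infinite system. For the Bose--Hubbard and XY models on the checkerboard lattice, we obtain the residual entropy in closed form: it equals $\frac34\log\frac43$ per site, the value of square ice. For the kagome antiferromagnet, we prove that it is strictly larger than the hard-hexagon value, and that the ground states of periodic clusters which are not made of loops do not contribute to it. For the Bose--Hubbard and XY models on the pyrochlore lattice, it is at least Pauling's value.
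\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we determine the ground-state degeneracy of two standard families of flat-band systems on planar line graphs: the Bose--Hubbard model with positive hopping, and the XXZ antiferromagnet at its saturation field.

Let us recall how this degeneracy arises. The line graph of a bipartite graph has a flat lowest band, spanned by states living on the cycles of the graph \cite{Mie91}. Particles placed on disjoint cycles do not interact, and thus form exact many-body ground states. In frustrated magnets these are the localized magnons, which cause a macroscopic jump of the magnetization at saturation \cite{SchSRS01,SchHSRS02}. The same states occur for lattice bosons \cite{HubA10}; see \cite{DerRM15} for a review. If only the shortest cycles are used, one obtains a hard-core lattice gas. On the kagome lattice this is Baxter's hard-hexagon model \cite{Bax80}, on which the usual description of the residual entropy is based \cite{ZhiT04,DerR04}.

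It was soon noticed that this description is incomplete, because cycles can be nested \cite{ZhiT05}. The authors of \cite{DerRHS07} expected a finite contribution of nested cycles to the entropy, and asked whether essentially all ground states are then accounted for. For the Bose--Hubbard model on planar line graphs, Motruk and Mielke \cite{MotM12} showed that products of edge-disjoint cycles span the ground space, and gave a basis. They left open the exact degeneracy and the entropy per site. Later progress was numerical: the linearly independent loop states of finite kagome clusters were enumerated in \cite{SchSHR20,HonRSW20}, and periodic clusters were found to have further ground states with no loop description \cite{SchSHR20}. In the thermodynamic limit, the only rigorous values known to us for the kagome and checkerboard lattices are the lower bounds given by the hard-core gases.

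Here, we show that the ground states on any plane bipartite graph are counted exactly, for each particle number, by a classical height model (Theorem~\ref{th-finite}). This model governs the infinite system at low temperature, with open or periodic boundary conditions (Theorem~\ref{th-thermo}). For bosons on the checkerboard lattice it reduces, at the saturation point, to square ice, so that the residual entropy follows from Lieb's solution \cite{Lie67} (Theorem~\ref{th-checker}). For the kagome lattice we do not obtain a closed form, but we prove that the hard-hexagon pressure is too small at every fugacity (Proposition~\ref{prop-kagome}).

On the technical side, we pass from edge variables to face variables, as in \cite{MotM12}. A ground state then becomes a polynomial of bounded degree along certain directions. Spaces of this kind are studied in commutative algebra as inverse systems of powers of linear forms \cite{StuX10,ArdP10}. The statement we need, Proposition~\ref{prop-elim}, is proved in full; it serves here as a tool, and we claim no priority for it. It yields a recursion which we match with that of a model of maps into a tree. For periodic graphs we also use a deformation of the constraints which is solved by product states. Product states labelled by colourings or arrows were used for other frustrated magnets in \cite{ChaKKCF18,DmiK21}, and the limit we take is the one familiar from orbit harmonics \cite{ReiR24}.

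The plan of the paper is as follows. Section~\ref{sec-model} defines the models and gives two estimates valid on any graph. Section~\ref{sec-face} introduces the face variables and solves the ground-state conditions. Section~\ref{sec-tree} constructs the height model. Our main results, in finite and then in infinite volume, are in Section~\ref{sec-deg}, and Section~\ref{sec-conclusion} discusses what remains open. Two auxiliary proofs are given in the Appendices.

\section{Flat-band models on line graphs: general framework}
\label{sec-model}

\subsection{The Hamiltonian}

Let $\Gamma=(V,E)$ be a finite simple bipartite graph, with black and white vertices. The sites of its line graph are the edges $e\in E$, and we write $e\sim e'$ if two distinct edges have a common vertex. The kagome, checkerboard and pyrochlore lattices are the line graphs of the honeycomb, square and diamond lattices.

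Each site carries either a boson, with annihilation operator $b_e$ and number operator $n_e$, or a spin $S$, in which case we set $b_e=S_e^+/\sqrt{2S}$ and $n_e=S-S^z_e$. For $J,U>0$ and $\Delta\ge0$, we consider
\begin{equation}\label{Ham}
 H=J\sum_{v\in V}A_v^\dagger A_v+U\sum_{e\in E}n_e(n_e-1)+\Delta\sum_{e\sim e'}n_en_{e'},
 \qquad A_v=\sum_{e\ni v}b_e ,
\end{equation}
where each pair $e\sim e'$ is counted once. It commutes with $\hat N=\sum_e n_e$.

For bosons and $\Delta=0$, this is the Bose--Hubbard model of \cite{MotM12}, whose flat band lies at zero energy. For spins, if all vertices of $\Gamma$ have degree $z$, the identity $S_e^-S_e^+=2Sn_e-n_e(n_e-1)$ gives
\begin{equation}\label{XXZ}
 \sum_{e\sim e'}\big(S^x_eS^x_{e'}+S^y_eS^y_{e'}+\Delta S^z_eS^z_{e'}\big)-B\sum_eS^z_e
 =H+(B-B_{\rm sat})\hat N+\text{const},
\end{equation}
with $J=S$, $U=1$ and $B_{\rm sat}=2S\,(1+(z-1)\Delta)$. Thus $\Delta=0$ is the XY antiferromagnet and $\Delta=1$ the Heisenberg antiferromagnet.

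\subsection{The ground space}

All terms in \eqref{Ham} are non-negative and annihilate the vacuum. The ground space $K_\Gamma=\ker H$ is therefore their common kernel. Its states have $n_e\le1$, and we represent them as polynomials $\psi$ in variables $x_e$, with $b_e$ acting as $\partial_e=\partial/\partial x_e$. For bosons and for all spins, $K_\Gamma$ is then defined by
\begin{equation}\label{cond}
 \partial_e^2\psi=0\quad(e\in E),\qquad
 \sum_{e\ni v}\partial_e\psi=0\quad(v\in V),
\end{equation}
to which one adds, if $\Delta>0$,
\begin{equation}\label{cond-Delta}
 \partial_e\partial_{e'}\psi=0\quad(e\sim e').
\end{equation}
The particle number is the degree of $\psi$. Denoting by $g_N(\Gamma)$ the dimension of the $N$-particle part of $K_\Gamma$, we wish to compute
\begin{equation}
 Z_\Gamma(t)=\sum_{N\ge0}g_N(\Gamma)\,t^N=\lim_{\beta\to\infty}\Tr\big(t^{\hat N}e^{-\beta H}\big),\qquad t>0.
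\end{equation}
For the spin model, the fugacity $t$ corresponds to the field $B=B_{\rm sat}-\beta^{-1}\log t$, and $Z_\Gamma(1)$ is the total degeneracy at saturation. Clearly $Z_\Gamma$ is multiplicative over disjoint unions.

We shall also need the function $Z_{\Gamma,W}$ obtained by imposing the vertex conditions, namely the second condition in \eqref{cond} and \eqref{cond-Delta}, only at the vertices of a subset $W\subset V$.

\begin{lemma}\label{lem-del}
If $\Gamma'$ is obtained from $\Gamma$ by deleting $k$ edges, then
\begin{equation}
 Z_{\Gamma',W}(t)\le Z_{\Gamma,W}(t)\le(1+t)^k\,Z_{\Gamma',W}(t).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to delete one edge $e$. The conditions are differential equations with constant coefficients. If $\psi$ solves them on $\Gamma$, then $\partial_e\psi$ solves them too and does not depend on $x_e$, so it is a solution on $\Gamma'$. The map $\partial_e$ lowers the degree by one, and its kernel is the space of solutions on $\Gamma'$. Both inequalities follow.
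\end{proof}

\subsection{Product states and Eulerian orientations}

An orientation of $\Gamma$ is Eulerian if each vertex has as many incoming as outgoing edges. Let $\varepsilon(\Gamma)$ be the number of such orientations.

\begin{prop}\label{prop-ice}
If $\Delta=0$, then $Z_\Gamma(1)\ge\varepsilon(\Gamma)$ for every bipartite graph $\Gamma$.
\end{prop}

\begin{proof}
On the space of polynomials of degree at most one in each $x_e$, define
\[
 b_e(\eta)\,(\psi_0+x_e\psi_1)=\psi_1+\eta^2x_e\psi_0 ,
\]
where $\psi_0,\psi_1$ do not depend on $x_e$. For $\eta\ne0$, the products $\prod_e(1+\eta s_ex_e)$ with $s\in\{\pm1\}^E$ form a basis, in which $b_e(\eta)$ is diagonal with eigenvalue $\eta s_e$. The common kernel of the operators $\sum_{e\ni v}b_e(\eta)$ is thus spanned by the products such that $\sum_{e\ni v}s_e=0$ for all $v$. Orienting $e$ from black to white when $s_e=1$, and conversely when $s_e=-1$, we see that its dimension is $\varepsilon(\Gamma)$. The dimension of a kernel cannot decrease in the limit $\eta\to0$, and at $\eta=0$ this kernel is $K_\Gamma$.
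\end{proof}

\begin{rem}\label{rem-3d}
For a $2k$-regular graph, Schrijver \cite{Sch83} proved that $\varepsilon(\Gamma)\ge\big(2^{-k}\binom{2k}{k}\big)^{|V|}$. For $\Delta=0$, the ground-state entropy per site of the periodic pyrochlore lattice is therefore at least Pauling's value $\frac12\log\frac32$. On the line graph of the periodic cubic lattice, studied in \cite{HaaM26}, it is at least $\frac13\log\frac52$.
\end{rem}

\section{Face transformation of the model}
\label{sec-face}

In this section $\Gamma$ is a plane graph, not necessarily connected. Its faces are labelled $0,1,\dots,m$, where $0$ is the unbounded face.

\subsection{The face variables}

Orient all edges from black to white, and let $y_f$ be the sum of the $x_e$ having $f$ on their left, minus the sum of those having $f$ on their right. The linear forms annihilated by all the $\sum_{e\ni v}\partial_e$ are the circulations of $\Gamma$, of which $y_1,\dots,y_m$ are a basis. The second condition in \eqref{cond} says that $\psi$ is invariant under certain translations, and hence that $\psi\in\mathbb C[y_1,\dots,y_m]$. On this ring we set
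\begin{equation}
 D_{fg}=\frac{\partial}{\partial y_f}-\frac{\partial}{\partial y_g},\qquad\text{with}\quad\frac{\partial}{\partial y_0}:=0 .
\end{equation}
Then $\partial_e=D_{fg}$, where $f$ and $g$ are the faces on the left and on the right of $e$.

Let $G$ be the connected graph on $\{0,\dots,m\}$ in which two distinct faces are adjacent
\begin{itemize}
\item if they share an edge, in the case $\Delta=0$;
\item if they share a vertex, in the case $\Delta>0$.
\end{itemize}
The two definitions agree if all degrees in $\Gamma$ are at most three. We claim that
\begin{equation}\label{K-face}
 K_\Gamma=\big\{\psi\in\mathbb C[y_1,\dots,y_m]\ :\ D_{fg}^2\psi=0\ \text{ for all edges $fg$ of $G$}\big\}.
\end{equation}
This is clear for $\Delta=0$. For $\Delta>0$, the $\partial_e$ with $e\ni v$ span the same space as the $D_{fg}$ with $f,g$ incident to $v$. We must require that all products of two elements of this space annihilate $\psi$. It suffices to require it for the squares $D_{fg}^2$, since $2D_{fg}D_{fk}=D_{fg}^2+D_{fk}^2-D_{gk}^2$.

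For $\psi\neq0$, let $\deg_{fg}\psi$ be the least $r\ge0$ such that $D_{fg}^{r+1}\psi=0$. It is the degree of $\psi$ along a fixed direction, so that
\begin{equation}\label{deg-rules}
 \deg_{fg}(\psi\psi')=\deg_{fg}\psi+\deg_{fg}\psi',\qquad
 \deg_{fg}\psi\le\deg_{fk}\psi+\deg_{kg}\psi .
\end{equation}
The inequality follows from the binomial formula for $D_{fg}=D_{fk}+D_{kg}$.

For a symmetric integer matrix $r=(r_{fg})_{0\le f,g\le m}$, let $P(r)$ consist of $0$ and of the polynomials such that $\deg_{fg}\psi\le r_{fg}$ for all $f,g$. This is a finite-dimensional graded space, and we denote by $\mathcal Z(r;t)$ the generating function of its graded dimensions. It vanishes if some entry of $r$, diagonal or not, is negative. By \eqref{K-face} and \eqref{deg-rules},
\begin{equation}\label{K-P}
 K_\Gamma=P(d_G),\qquad Z_\Gamma(t)=\mathcal Z(d_G;t),
\end{equation}
where $d_G$ is the graph distance of $G$.

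\subsection{Elimination of a face}

Let us first construct elements of $P(r)$. Take a finite tree $T$ with graph distance $d$, and a map $\varphi$ from $\{0,\dots,m\}$ to its nodes such that $d(\varphi(f),\varphi(g))\le r_{fg}$. For each edge $\tau$ of $T$, let $S_\tau$ be the set of those $f$ for which $\tau$ separates $\varphi(f)$ from $\varphi(0)$. We call
\begin{equation}\label{tree-state}
 \psi_{T,\varphi}=\prod_{\tau}\ \sum_{f\in S_\tau}y_f
\end{equation}
a tree state. The factor labelled by $\tau$ has $\deg_{fg}=1$ if $\tau$ separates $\varphi(f)$ from $\varphi(g)$, and is annihilated by $D_{fg}$ otherwise. Hence $\psi_{T,\varphi}\in P(r)$.

For $j\ge0$, we define a matrix with one index less by
\begin{equation}\label{r-j}
 r^{[j]}_{fg}=\min\big(r_{fg},\ r_{fm}+r_{gm}-j\big),\qquad 0\le f,g\le m-1 ,
\end{equation}
the case $f=g$ being included.

\begin{prop}\label{prop-elim}
The space $P(r)$ is spanned by tree states. Moreover, if $m\ge1$ and the entries of $r$ are non-negative,
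\begin{equation}\label{rec-Z}
 \mathcal Z(r;t)=\sum_{k\ge0}t^k\,\mathcal Z(r^{[2k]};t).
\end{equation}
\end{prop}

\begin{proof}
We may assume that the entries of $r$ are non-negative, and we argue by induction on $m$. For $m=0$ we have $P(r)=\mathbb C$, which is spanned by the state of the one-node tree.

For $m\ge1$, let $P_k$ be the subspace of $P(r)$ of polynomials divisible by $y_m^k$. Consider on $P_k$ the map
\[
 \pi_k:\ \psi=y_m^kF\ \longmapsto\ F\big|_{y_m=0},
\]
which lowers the degree by $k$ and has kernel $P_{k+1}$. If $\psi\ne0$ and $f,g<m$, the product rule in \eqref{deg-rules} gives $\deg_{fg}F\le r_{fg}$ and $\deg_{fm}F\le r_{fm}-k$. The inequality in \eqref{deg-rules} then gives $\deg_{fg}F\le r_{fm}+r_{gm}-2k$. Setting $y_m=0$ preserves these bounds on $\deg_{fg}$, so that $\pi_k$ maps $P_k$ into $P(r^{[2k]})$.

Conversely, let $\psi_{T',\varphi'}$ be a tree state for $r^{[2k]}$. By \eqref{r-j}, the radii $R_f=r_{fm}-k$ are non-negative and satisfy $d(\varphi'(f),\varphi'(g))\le R_f+R_g$. By Lemma~\ref{lem-balls}(a), the tree $T'$ has a node $c$ within distance $R_f$ of each $\varphi'(f)$. Let $T$ be obtained by attaching at $c$ a new path of length $k$, and extend $\varphi'$ to a map $\varphi$ sending $m$ to the end of this path. Then $d(\varphi(f),\varphi(m))\le r_{fm}$, so that $\psi_{T,\varphi}\in P(r)$. Each new edge contributes a factor $y_m$, and each old factor is either unchanged or increased by $y_m$. Therefore $\psi_{T,\varphi}\in P_k$ and $\pi_k\psi_{T,\varphi}=\psi_{T',\varphi'}$.

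By the induction hypothesis, $\pi_k$ thus induces an isomorphism from $P_k/P_{k+1}$ onto $P(r^{[2k]})$, and each quotient $P_k/P_{k+1}$ is spanned by tree states. Both assertions follow.
\end{proof}

\begin{rem}\label{rem-loop}
Each factor of \eqref{tree-state} is a circulation with values $0,\pm1$, hence a sum of simple cycles contained in its support. By \eqref{cond}, distinct factors of a non-zero tree state of $K_\Gamma$ have no edge in common. If $\Delta>0$, they have no vertex in common either, since $(\partial_e+\lambda\partial_{e'})^2\psi=0$ for $e\sim e'$ and all $\lambda$. So $K_\Gamma$ is spanned by products of edge-disjoint cycles for $\Delta=0$, as found in \cite{MotM12}, and by products of vertex-disjoint cycles for $\Delta>0$.

Planarity is needed here. The graph $K_{3,3}$ has no two edge-disjoint cycles. It has nevertheless a two-particle ground state for $\Delta=0$, because its $10$ quadratic forms in the circulations are subject to only $9$ conditions.
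\end{rem}

\section{Solution of the recursion by a height model}
\label{sec-tree}

We now construct a classical model which obeys a one-parameter deformation of \eqref{rec-Z}, and which can be evaluated in a second way.

\subsection{Maps into a biregular tree}

Fix two integers $p,q\ge1$ and set $u=pq$. Let $\mathbb T$ be the infinite tree whose nodes are alternately even and odd, in which every node has one parent, every even node has $p$ children, and every odd node has $q$ children. Fix an even node $o$. Let $\Lambda(r)$ be the number of maps $\varphi$ from $\{0,\dots,m\}$ to the even nodes such that
\begin{equation}\label{cond-phi}
 \varphi(0)=o,\qquad d(\varphi(f),\varphi(g))\le2r_{fg}\quad\text{for all }f,g .
\end{equation}

\begin{prop}\label{prop-Lambda}
For each $r$, the number $\Lambda(r)$ is given by a polynomial $\Lambda(r;u,q)$ in $u$ and $q$, and $\mathcal Z(r;t)=\Lambda(r;t,0)$.
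\end{prop}

\begin{proof}
Both $\Lambda(r)$ and $\mathcal Z(r;t)$ vanish if an entry of $r$ is negative. Otherwise they equal $1$ for $m=0$. Let then $m\ge1$ and $r\ge0$, and fix $\varphi$ on $\{0,\dots,m-1\}$ satisfying \eqref{cond-phi}. The possible values of $\varphi(m)$ are the even nodes lying in all the balls of centre $\varphi(f)$ and radius $2r_{fm}$. Set
\[
 \rho=\min_{f,g<m}\Big(r_{fm}+r_{gm}-\tfrac12\,d(\varphi(f),\varphi(g))\Big).
\]
By Lemma~\ref{lem-balls}(b), the intersection of these balls is empty if $\rho<0$. Otherwise it is a ball of radius $\rho$, whose centre is even or odd according to the parity of $\rho$.

Put $c_{2k}=u^k$ and $c_{2k+1}=qu^k$. At distance $2i\ge2$ from an even node there are $(p+1)qu^{i-1}=c_{2i-1}+c_{2i}$ nodes. At distance $2i+1$ from an odd node there are $(q+1)u^i=c_{2i}+c_{2i+1}$ nodes. In both cases our ball contains $c_0+\dots+c_\rho$ even nodes. Since $\rho\ge j$ if and only if $\varphi$ satisfies \eqref{cond-phi} for the matrix $r^{[j]}$, we obtain the finite sum
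\begin{equation}\label{rec-Lambda}
 \Lambda(r)=\sum_{k\ge0}u^k\Big[\Lambda(r^{[2k]})+q\,\Lambda(r^{[2k+1]})\Big].
\end{equation}
By induction $\Lambda(r)$ is polynomial in $(u,q)$. At $u=t$ and $q=0$, the recursion \eqref{rec-Lambda} becomes \eqref{rec-Z}.
\end{proof}

\subsection{Projection onto height functions}

A \emph{height function} on $G$ is a map $h:\{0,\dots,m\}\to\mathbb Z$ such that $h(0)=0$ and $|h(f)-h(g)|\le1$ on each edge $fg$ of $G$. The edge $fg$ is \emph{flat at level $j$} if $h(f)=h(g)=j$. Let $G_j$ be the subgraph of $G$ induced on $\{h\ge j\}$, and let $G'_j$ be obtained from $G_j$ by deleting the edges which are flat at level $j$.

A \emph{hill} of $h$ is a pair $(j,C)$, where $C$ is a connected component of $G_j$ which does not contain the face $0$. We denote by $\nu(h)$ the number of hills, and we set
\begin{equation}
 \delta(h)=\sum_{j\in\mathbb Z}\big(\#\{\text{components of }G'_j\}-\#\{\text{components of }G_j\}\big)\ \ge0 .
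\end{equation}

\begin{prop}\label{prop-lift}
One has
\begin{equation}\label{Lambda-h}
 \Lambda(d_G;u,q)=\sum_h u^{\nu(h)}\,q^{\delta(h)},
\end{equation}
where the sum runs over all height functions on $G$.
\end{prop}

\begin{proof}
Give to the even nodes of $\mathbb T$ a level, which vanishes at $o$ and increases by one from a node to its grandchildren. For $r=d_G$, the conditions \eqref{cond-phi} mean that $\varphi(0)=o$ and that, for each edge $fg$ of $G$, the nodes $\varphi(f)$ and $\varphi(g)$ are equal, or siblings, or such that one is the grandparent of the other. The level of $\varphi$ is therefore a height function $h$. Let us count the maps $\varphi$ which correspond to a given $h$.

If $h(f)\ge j$, let $a_j(f)$ be the even ancestor of $\varphi(f)$ at level $j$, which is $\varphi(f)$ itself when $h(f)=j$. By the description just given, $a_j$ is constant on each component of $G'_j$, and its parent is constant on each component of $G_j$. So $\varphi$ labels the components of the $G_j'$ by even nodes and those of the $G_j$ by odd nodes. These labels obey three rules:
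\begin{enumerate}
\item[(i)] the label of a component of $G_j$ is a child of the label of the component of $G'_{j-1}$ containing it;
\item[(ii)] the label of a component of $G'_j$ is a child of the label of the component of $G_j$ containing it;
\item[(iii)] the components containing the face $0$ are labelled by the corresponding ancestors of $o$.
\end{enumerate}

Conversely, given such labels, let $\varphi(f)$ be the label of the component of $G'_{h(f)}$ containing $f$. If $fg$ is flat at level $j$, then $f$ and $g$ lie in one component of $G_j$, so that $\varphi(f)$ and $\varphi(g)$ have the same parent. If $fg$ is an edge with $h(g)=h(f)+1$, then $f$ and $g$ lie in one component of $G'_{h(f)}$, so that $\varphi(g)$ is a grandchild of $\varphi(f)$. Hence $\varphi$ satisfies \eqref{cond-phi}, and the two constructions are inverse to each other.

For $j$ very negative, $G_j=G'_j=G$ and the labels are fixed by (iii). Choose the other labels by increasing $j$. There are $p$ choices for each of the $\nu(h)$ components of the $G_j$ not containing $0$, and $q$ choices for each of the $\nu(h)+\delta(h)$ components of the $G'_j$ not containing $0$. This gives $u^{\nu(h)}q^{\delta(h)}$ maps. Thus \eqref{Lambda-h} holds at $(u,q)=(pq,q)$ for all integers $p,q\ge1$, and therefore as an identity between polynomials.
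\end{proof}

\section{On the ground-state degeneracy}
\label{sec-deg}

\subsection{Finite size degeneracy}

We say that a height function $h$ is \emph{admissible} if $\delta(h)=0$. Explicitly, the two ends of each flat edge, of level $j$ say, must be joined by a path of $G$ which stays at heights $\ge j$ and uses no flat edge of level $j$. Setting $q=0$ in \eqref{Lambda-h} and using \eqref{K-P} and Proposition~\ref{prop-Lambda}, we arrive at the first part of the following result.

\begin{theorem}\label{th-finite}
Let $\Gamma$ be a finite plane bipartite graph. For all $J,U>0$ and $\Delta\ge0$, and for bosons as well as for any spin $S$, the number $g_N(\Gamma)$ of $N$-particle ground states of \eqref{Ham} is the number of admissible height functions on $G$ with $N$ hills:
\begin{equation}\label{main}
 Z_\Gamma(t)=\sum_{h\ \mathrm{admissible}}t^{\nu(h)} .
\end{equation}
If moreover $\Delta=0$ and all vertices of $\Gamma$ have even degree, then $h$ is admissible if and only if it has no flat edge, and
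\begin{equation}\label{main-ice}
 \dim K_\Gamma=\varepsilon(\Gamma).
\end{equation}
\end{theorem}

\begin{proof}
Only the second part remains to be shown. When all degrees are even, the faces of $\Gamma$ can be properly coloured with two colours, so that $G$ is bipartite. A height function without flat edge is admissible. Suppose conversely that an admissible $h$ has a flat edge, and choose one of maximal level. The path which joins its ends contains no flat edge at all, and has therefore even length. Together with the flat edge it forms an odd closed walk in $G$, which is impossible.

The admissible height functions are thus those with steps $\pm1$. Orienting each edge of $\Gamma$ with the higher face on its left gives the usual bijection with the Eulerian orientations.
\end{proof}

\begin{rem}
Let $\Gamma$ consist of one hexagon surrounded by six others. Then \eqref{main} gives $Z_\Gamma(t)=1+7t+10t^2+2t^3$, whereas hard hexagons give $1+7t+9t^2+2t^3$. The additional height function equals $2$ on the central hexagon and $1$ on the other six. It accounts for the nested two-magnon state of \cite{ZhiT05}.
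\end{rem}

\subsection{The thermodynamic limit}

Let $\mathbb G$ be an infinite plane bipartite graph which is invariant, together with its colouring, under a lattice $\mathbb Z^2$ of translations, with finitely many vertices and $n_0$ edges per cell. Let $\Gamma^\circ_L$ be the subgraph induced on a block of $L\times L$ cells, and let $\Gamma_L=\mathbb G/L\mathbb Z^2$ be the corresponding graph on the torus, for $L$ large. We fix a constant $c$ such that at most $cL$ edges of $\mathbb G$ leave the block.

Theorem~\ref{th-finite} applies to $\Gamma^\circ_L$ but not to $\Gamma_L$. We now show that the difference is a boundary effect, and that the excited states do not contribute either, although no spectral gap is assumed.

\begin{theorem}\label{th-thermo}
For every $t>0$, the height model \eqref{main} has a pressure
\begin{equation}
 \Phi(t)=\lim_{L\to\infty}\frac1{n_0L^2}\log Z_{\Gamma_L^\circ}(t).
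\end{equation}
For both $\Gamma=\Gamma_L^\circ$ and $\Gamma=\Gamma_L$, one has
\begin{equation}\label{bc}
 \big|\log Z_\Gamma(t)-n_0L^2\,\Phi(t)\big|\le cL\log(1+t).
\end{equation}
Moreover, if $H_L$ denotes the Hamiltonian \eqref{Ham} on $\Gamma_L$,
\begin{equation}\label{lowT}
 \lim_{\beta\to\infty}\ \limsup_{L\to\infty}\
 \Big|\frac1{n_0L^2}\log\Tr\big(t^{\hat N}e^{-\beta H_L}\big)-\Phi(t)\Big|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\lambda=\log(1+t)$ and $a_\ell=\ell^{-2}\log Z_{\Gamma^\circ_\ell}(t)$. Deleting at most $k^2c\ell$ edges from $\Gamma^\circ_{k\ell}$ leaves $k^2$ disjoint copies of $\Gamma^\circ_\ell$. Lemma~\ref{lem-del} therefore gives
\[
 a_\ell\le a_{k\ell}\le a_\ell+c\lambda/\ell .
\]
In particular $a_k\le a_{k\ell}\le a_\ell+c\lambda/\ell$ for all $k,\ell$, so that $a_\ell$ converges. Its limit $n_0\Phi(t)$ lies between $a_\ell$ and $a_\ell+c\lambda/\ell$. Since $\Gamma_L^\circ$ is obtained from $\Gamma_L$ by deleting at most $cL$ edges, a second use of Lemma~\ref{lem-del} gives \eqref{bc}.

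The trace in \eqref{lowT} is at least $Z_{\Gamma_L}(t)$, so that only an upper bound is needed. Place $\lfloor L/\ell\rfloor^2$ disjoint copies of $\Gamma_\ell^\circ$ in $\Gamma_L$. They cover all but $O(L^2/\ell+L\ell)$ sites. Let $W$ be the set of vertices of $\Gamma^\circ_\ell$ all of whose edges in $\mathbb G$ belong to $\Gamma^\circ_\ell$. We keep in $H_L$ all on-site terms, and the terms attached to the vertices of $W$ in each copy. Dropping the other terms, which are non-negative and commute with $\hat N$, can only increase the trace. Hence
\[
 \limsup_{L\to\infty}\frac1{L^2}\log\Tr\big(t^{\hat N}e^{-\beta H_L}\big)
 \le\frac1{\ell^2}\log\Theta_\ell(\beta)+\frac{c'}{\ell}\log\theta(\beta),
\]
where $c'$ depends only on $\mathbb G$. Here $\Theta_\ell(\beta)$ is the trace for one block, and $\theta(\beta)=\sum_nt^ne^{-\beta Un(n-1)}$ is the trace for one isolated site. Both are finite, and as $\beta\to\infty$ they decrease to $Z_{\Gamma^\circ_\ell,W}(t)$ and $1+t$ respectively.

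Deleting the $O(\ell)$ edges of $\Gamma_\ell^\circ$ which meet a vertex outside $W$ makes these vertices isolated, so that the conditions at them become void. By Lemma~\ref{lem-del}, it follows that $Z_{\Gamma^\circ_\ell,W}(t)\le(1+t)^{O(\ell)}Z_{\Gamma^\circ_\ell}(t)$. Letting $\beta\to\infty$ and then $\ell\to\infty$ completes the proof.
\end{proof}

By \eqref{lowT}, the number $\Phi(1)$ is the residual entropy per site in the thermodynamic sense \cite{AizL81}, in which the volume limit is taken first.\footnote{The energy term in the entropy disappears in this limit. Indeed, by convexity, $0\le\beta\langle H_L\rangle_\beta\le2\log\Tr e^{-\beta H_L/2}-2\log\Tr e^{-\beta H_L}$.} By \eqref{bc} and Remark~\ref{rem-loop}, it is already exhausted by products of disjoint contractible cycles. This answers, at the level of the entropy, the question raised in \cite{DerRHS07}: the winding states, and the states without loop description observed in \cite{SchSHR20}, multiply the degeneracy by at most $e^{O(L)}$.

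\subsection{The checkerboard and kagome lattices}

Let $\mathsf T_L$ be the square lattice on the $L\times L$ torus, with $L\ge4$ even. Its line graph is the periodic checkerboard lattice with $2L^2$ sites. We use Lieb's theorem \cite{Lie67}, see also \cite{DumKKMT22}, in the form
\begin{equation}\label{Lieb}
 \lim_{L\to\infty}\varepsilon(\mathsf T_L)^{1/L^2}=(4/3)^{3/2}.
\end{equation}

\begin{theorem}\label{th-checker}
Consider on the checkerboard lattice the flat-band Bose--Hubbard model with any $U>0$, or the XY antiferromagnet of any spin at saturation. The total number of ground states satisfies
\begin{equation}\label{sandwich}
 \varepsilon(\mathsf T_L)\le\dim K_{\mathsf T_L}\le2^{4L}\,\varepsilon(\mathsf T_L),
\end{equation}
and the residual entropy per site is
\begin{equation}\label{entropy}
 \Phi(1)=\frac34\log\frac43=0.21576\ldots
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop-ice}. For the upper bound, note that the boundaries of the unit squares with lower left corner $(i,j)$, $i+j$ even, partition the edges of $\mathsf T_L$. Delete those for which $i=L-1$ or $j=L-1$. This removes at most $4L$ edges and leaves a plane graph $\Gamma'$ with even degrees. An Eulerian orientation of $\Gamma'$ extends to $\mathsf T_L$ by orienting the deleted squares cyclically. Lemma~\ref{lem-del} and \eqref{main-ice} thus give
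\[
 \dim K_{\mathsf T_L}\le2^{4L}\dim K_{\Gamma'}=2^{4L}\varepsilon(\Gamma')\le2^{4L}\varepsilon(\mathsf T_L).
\]
Finally, \eqref{entropy} follows from \eqref{sandwich}, \eqref{Lieb} and \eqref{bc}.
\end{proof}

For comparison, the states built on elementary squares only form a hard-square gas, whose entropy is $0.2037\ldots$ per checkerboard site \cite{BaxET80}.

For the kagome lattice, the bounded faces form a triangular lattice, and the result does not depend on $\Delta\ge0$. In particular, \eqref{main} and Theorem~\ref{th-thermo} describe the Heisenberg antiferromagnet of any spin. Let $\Phi_{\rm hh}(t)$ be the pressure of the hard-hexagon gas per hexagon, each hexagon corresponding to three kagome sites. The following estimate is proved in Appendix~\ref{app-hh}.

\begin{prop}\label{prop-kagome}
For the kagome lattice and every $t>0$,
\begin{equation}
 3\,\Phi(t)\ \ge\ \Phi_{\rm hh}(t)+\frac{t\,\log(1+t)}{16\,(1+t)^{19}} .
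\end{equation}
In particular, the residual entropy per site at saturation is strictly larger than the hard-hexagon value $\frac13\Phi_{\rm hh}(1)=0.11108\ldots$
\end{prop}

\section{Conclusion}
\label{sec-conclusion}

We have shown that the flat-band ground states on a planar line graph are counted by a classical height model, in which the particle number is the number of hills. This model gives the exact low-temperature pressure near the saturation field. For bosons on the checkerboard lattice, the states missed by the hard-square gas raise the residual entropy precisely to that of square ice.

Several problems remain. We have evaluated $\Phi(t)$ in closed form only for the checkerboard lattice with $\Delta=0$ and $t=1$. In the other cases, including the kagome lattice, \eqref{main} and \eqref{bc} determine it to any prescribed accuracy by a finite enumeration, but we do not know whether the height model is solvable. On the torus, we control the degeneracy only up to a factor $e^{O(L)}$. In three dimensions we have only the lower bounds of Remark~\ref{rem-3d}.

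It would also be interesting to locate the crystallization of the magnons \cite{ZhiT04,SchSHR20} within the height model. For $t>1$ the weight $t^{\nu(h)}$ favours hills on every scale, and the balls of the tree of Section~\ref{sec-tree} grow exponentially when $u>1$. This suggests that $t=1$, the saturation field itself, may be a singular point of $\Phi$. We have no proof of this.

\appendix

\section{Intersections of balls in a tree}
\label{app-balls}

\begin{lemma}\label{lem-balls}
Let $x_1,\dots,x_k$ be nodes of a tree, let $R_1,\dots,R_k$ be integers, and let $B_i$ be the set of nodes within distance $R_i$ of $x_i$. Set
\[
 2\rho=\min_{i,j}\big(R_i+R_j-d(x_i,x_j)\big),
\]
the case $i=j$ being included.
\begin{enumerate}
\item[(a)] The $B_i$ have a common node if and only if $\rho\ge0$.
\item[(b)] If $\rho$ is a non-negative integer, their intersection is a ball of radius $\rho$. Its centre $c$ satisfies $d(x_i,c)=R_i-\rho$ for some $i$.
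\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition is necessary by the triangle inequality. If it holds, the $B_i$ are non-empty subtrees which intersect pairwise, and we use the classical Helly argument. Fix a root, let $c_i$ be the node of $B_i$ closest to it, and choose $i$ such that $c_i$ is farthest from the root. If $z\in B_i\cap B_j$, both $c_i$ and $c_j$ lie on the path from $z$ to the root, with $c_i$ between $z$ and $c_j$. Hence $c_i\in B_j$ for all $j$.

(b) Apply (a) to the radii $R_i-\rho$, and let $c$ be a common node. The ball of centre $c$ and radius $\rho$ is contained in all the $B_i$. Let now $(i,j)$ be a pair attaining the minimum. Then $d(x_i,x_j)=(R_i-\rho)+(R_j-\rho)$, so that $c$ lies on the path from $x_i$ to $x_j$, at distances $R_i-\rho$ and $R_j-\rho$ from its ends. For any node $z$, the node $c$ lies on the path from $z$ to $x_i$ or on the path from $z$ to $x_j$. If $z\in B_i\cap B_j$, this gives $d(z,c)\le\rho$.
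\end{proof}

\section{Comparison with hard hexagons}
\label{app-hh}

We prove here Proposition~\ref{prop-kagome}. Let $\mathcal F$ be the set of hexagons of $\Gamma_L^\circ$, and measure distances between hexagons in the triangular lattice. Let $\mathcal F'$ be the set of points of the sublattice of spacing $4$ whose ball of radius $2$ is contained in $\mathcal F$. Then $|\mathcal F|=L^2+O(L)$ and $|\mathcal F'|=L^2/16+O(L)$.

For a set $I\subset\mathcal F$ of pairwise non-adjacent hexagons, let $M(I)$ be the set of those $f\in I\cap\mathcal F'$ which have no other element of $I$ within distance $2$. For $I'\subset M(I)$, consider
\begin{equation}
 \psi_{I,I'}=\prod_{f\in I}y_f\ \prod_{f\in I'}\ \sum_{g:\ d(f,g)\le1}y_g .
\end{equation}
Each factor is a cycle. These cycles are edge-disjoint, hence vertex-disjoint since the degrees are at most three. So $\psi_{I,I'}$ is a ground state with $|I|+|I'|$ particles.

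Order the hexagons by a translation invariant total order, and the monomials in the $y_f$ lexicographically. The leading monomial of $\psi_{I,I'}$ is $\prod_{f\in I}y_f\prod_{f\in I'}y_{f+a}$, for a fixed nearest-neighbour vector $a$. The only adjacent pairs in its support are the $\{f,f+a\}$ with $f\in I'$, so that it determines $I$ and $I'$. The states $\psi_{I,I'}$ are therefore linearly independent. By Jensen's inequality,
\begin{equation}
 Z_{\Gamma_L^\circ}(t)\ \ge\ \sum_It^{|I|}(1+t)^{|M(I)|}\ \ge\ \Xi_L(t)\,(1+t)^{\langle|M(I)|\rangle},
\end{equation}
where $\Xi_L$ and $\langle\cdot\rangle$ are the partition function and the mean value of the hard-hexagon gas on $\mathcal F$.

Fix $f\in\mathcal F'$, and condition on $I$ outside the $19$ hexagons within distance $2$ of $f$. The configurations allowed inside have total weight at most $(1+t)^{19}$. The configuration $\{f\}$ is always allowed and has weight $t$. Hence $\langle|M(I)|\rangle\ge|\mathcal F'|\,t\,(1+t)^{-19}$. Taking logarithms, dividing by $L^2$ and letting $L\to\infty$ gives the result.

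\end{document}
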